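# A one-page proof of the classification of unstable circulants of order 2p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hujdurović, Mitrović and Morris proved that if $p$ is prime and $\mathrm{Cay}(\mathbb Z_{2p},S)$ is nontrivially unstable, then $mS=S+p$ for some unit $m$. We give a one-page proof. An unexpected automorphism of the double cover determines a nonzero function on $\mathbb Z_{2p}$, and any frequency occurring in that function can serve as $m$. The only outside facts used are Fourier expansion on a cyclic group and the irreducibility of $1+z+\dots+z^{p-1}$. We also derive the two corollaries of the classification and give a short proof of the same authors' subgroup criterion for instability.

## 1. Introduction

Let $S\subseteq\mathbb Z_n$ satisfy $S=-S$ and $0\notin S$. The *circulant* $X=\mathrm{Cay}(\mathbb Z_n,S)$ has vertex set $\mathbb Z_n$, with $x\sim y$ when $y-x\in S$. Its *canonical double cover* $BX$ has vertex set $\mathbb Z_n\times\{0,1\}$, with $(x,0)$ joined to $(y,1)$ when $x\sim y$.

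The graph $X$ is *unstable* if $\operatorname{Aut}BX\ne\operatorname{Aut}X\times\mathbb Z_2$. It is *nontrivially unstable* if it is also connected, nonbipartite and twin-free. Twin-free means that distinct vertices have distinct neighbourhoods, or equivalently that $S+h\ne S$ for all $h\neq0$.

**Theorem 1** (Hujdurović–Mitrović–Morris [5, Theorem 5.1]). *Let $p$ be prime. If $\mathrm{Cay}(\mathbb Z_{2p},S)$ is nontrivially unstable, then $mS=S+p$ for some $m\in\mathbb Z_{2p}^\times$. That is, the graph has Wilson type (C.4).*

### Previous proofs

The proof in [5] has four main parts.

1. A count of walks modulo 2 shows that the parity classes form blocks, unless $S\setminus(S+p)=\{p\}$.
2. This exceptional case is excluded by a chain of results on multipliers and edge orbits [5, Corollaries 4.4–4.7].
3. The stability theorem for odd order [3, 7], extended to isomorphisms, is used to construct an isomorphism $X\cong\mathrm{Cay}(\mathbb Z_{2p},S+p)$ [5, Corollary 4.8, Lemmas 5.2 and 5.4].
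4. The Cayley isomorphism property of $\mathbb Z_{2p}$, quoted from Muzychuk [8], turns this isomorphism into a multiplier.

Two later results contain Theorem 1. Hujdurović and Kovács [4] treat order $2p^e$, for odd $p$, through a structure theorem for Schur rings. Bychawski [1] treats all square-free orders, using that structure theorem together with primitive groups and group cohomology. I know of no earlier proof of Theorem 1 simpler than the original one.

### What is new

The new contribution is the proof, which needs none of parts 2, 3 and 4. An unexpected automorphism of $BX$ is described by two different permutations $\alpha,\beta$ of $\mathbb Z_{2p}$. We consider
$$f(x)=\omega^{\alpha(x)}-\omega^{\beta(x)},\qquad \omega=e^{\pi i/p}.$$
One nonzero Fourier coefficient of $f$ gives identity (2) below. This single identity prevents the exceptional case, replaces the odd-order theorem, and supplies the multiplier.

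Two ideas are borrowed, and both are proved here. The parity count in Step 3 is part 1 above [5, Corollary 4.3], a form of Schur's multiplier argument also used in [7]. Recovering a multiplier from equal sums of $p$th roots of unity goes back to work of Turner [9] and Elspas–Turner [2] on circulants of prime order.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 treat the other principal results of [5]. The extensions in [1, 4] are not reproved.

## 2. Proof of Theorem 1

A *two-fold automorphism* of $X$ is a pair $(\alpha,\beta)$ of permutations of its vertices such that
$$x\sim y\iff\alpha(x)\sim\beta(y).$$
These pairs are exactly the automorphisms of $BX$ that preserve both layers, and those with $\alpha\ne\beta$ are the ones outside $\operatorname{Aut}X\times\mathbb Z_2$. If $X$ is connected and nonbipartite, then $BX$ is connected, so every automorphism of $BX$ preserves or swaps the layers. Such an $X$ is therefore unstable exactly when it has a two-fold automorphism with $\alpha\ne\beta$. This reformulation is standard [6].

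Let $X=\mathrm{Cay}(\mathbb Z_{2p},S)$ be nontrivially unstable, and fix such a pair. If $p=2$, then $X=K_4$, and $\alpha(x)\not\sim\beta(x)$ forces $\alpha=\beta$. So $p$ is odd.

Let $S_e$ and $S_o$ be the sets of even and odd elements of $S$. Since $X$ is nonbipartite and $0\notin S$,
$$0<|S_e|<p,\qquad\text{and hence}\qquad p\nmid 2|S_e|. \tag{1}$$

For $T\subseteq\mathbb Z_{2p}$ put $T(z)=\sum_{t\in T}z^t$, with exponents in $\{0,\dots,2p-1\}$. Let $\omega=e^{\pi i/p}$. The minimal polynomial of $\omega^2$ is $\Phi(z)=1+z+\dots+z^{p-1}$, and that of $\omega$ is $\Phi(-z)$. This has two consequences.

- **(a)** If $F\in\mathbb Z[z]$ and $F(\omega)=0$, then $F(-1)$ is divisible by $\Phi(1)=p$.
- **(b)** Two multisets of even residues with the same size and the same sum $\sum_t\omega^t$ are equal. Indeed, the $p$ differences of multiplicities must all be equal, and they add up to $0$.

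**Step 1: choosing $m$.** The function $f(x)=\omega^{\alpha(x)}-\omega^{\beta(x)}$ is not identically zero, because $\alpha\ne\beta$. Write $f(x)=\sum_{k=0}^{2p-1}c_k\omega^{kx}$, and choose any $m$ with $c_m\ne0$.

For sets $T=-T$ and $U=-U$, say that the pair *carries $T$ to $U$* if
$$y-x\in T\iff\beta(y)-\alpha(x)\in U\qquad\text{for all }x,y.$$
In that case $\beta(x+T)=\alpha(x)+U$ and, by the symmetry of $T$ and $U$, also $\alpha(x+T)=\beta(x)+U$. Hence
$$\sum_{t\in T}f(x+t)=U(\omega)\bigl(\omega^{\beta(x)}-\omega^{\alpha(x)}\bigr)=-U(\omega)f(x).$$
Comparing the coefficients of $\omega^{mx}$ gives
$$T(\omega^m)+U(\omega)=0\qquad\text{whenever the pair carries $T$ to $U$.} \tag{2}$$

**Step 2: $m$ is odd and $|S_e|=|S_o|$.** The pair carries $S$ to $S$. By (2) and (a), $p$ divides $S((-1)^m)+S(-1)$. For even $m$ this number is $2|S_e|$, contrary to (1). So $m$ is odd, and the number is $2(|S_e|-|S_o|)$. Since $0<|S_e|<p$ and $0\le|S_o|\le p$, we get $|S_e|=|S_o|$.

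**Step 3: $\alpha$ and $\beta$ permute the parity classes.** There is an $s\in S_e$ with $s+p\notin S$. Otherwise Step 2 would give $S_e+p=S_o$, so $S+p=S$ and $X$ would have twins.

The involution $v\mapsto x+y-v$ permutes the common neighbours of $x$ and $y$. The ones it fixes are the vertices $x+t$ with $t\in S$ and $2t=y-x$. So the number of common neighbours is even if $y-x$ is odd, and it is odd if $y-x=2s$.

Now $\beta$ maps the common neighbours of $x,y$ onto those of $\alpha(x),\alpha(y)$. It follows that $\alpha(x+2s)\equiv\alpha(x)\pmod 2$ for all $x$. Since $s$ is even and nonzero, $2s$ generates the group of even residues. Thus $\alpha$ preserves or swaps the two parity classes. By symmetry, so does $\beta$.

**Step 4: conclusion.** By Step 3, the parity of $\beta(y)-\alpha(x)$ is either always equal to that of $y-x$ or always opposite to it. In the first case the pair carries $S_e$ to $S_e$. Then (2) and (a) give $p\mid2|S_e|$, contrary to (1).

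So the pair carries $S_e$ to $S_o$ and $S_o$ to $S_e$. Put $B=S_o+p$, a set of $|S_e|$ even residues. Since $\omega^p=\omega^{mp}=-1$, identity (2) gives
$$S_e(\omega^m)=B(\omega),\qquad B(\omega^m)=S_e(\omega).$$
By (b), $mS_e=B$ and $mB=S_e$. As $S_e$ has a nonzero element, the second equality shows that $p\nmid m$. Thus the odd number $m$ is a unit, and
$$mS=mS_e\cup(mB+p)=(S_o+p)\cup(S_e+p)=S+p.\qquad\blacksquare$$

**Remark.** Step 4 shows that every two-fold automorphism with $\alpha\neq\beta$ interchanges $S_e$ and $S_o$. The product of two such pairs therefore has equal components. So for every nontrivially unstable circulant of order $2p$, the group $\operatorname{Aut}X\times\mathbb Z_2$ has index exactly $2$ in $\operatorname{Aut}BX$.

## 3. The explicit description and the possible orders

These are Corollaries 5.7 and 5.8 of [5]. The deductions and examples largely follow that paper.

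**Corollary 2.** *Let $p$ be an odd prime. Then $\mathrm{Cay}(\mathbb Z_{2p},S)$ is nontrivially unstable if and only if there is a unit $m$ such that*
$$S=S_e\cup(p+mS_e),\qquad m^2S_e=S_e\ne mS_e.$$

*Proof.* For a unit $m$, separating even and odd elements shows that $mS=S+p$ is equivalent to the two conditions $S_o=p+mS_e$ and $m^2S_e=S_e$. When these hold, $S+p\ne S$ is equivalent to $mS_e\ne S_e$. Necessity now follows from Theorem 1.

Conversely, the conditions make $(x\mapsto mx,\ x\mapsto mx+p)$ a two-fold automorphism, so the graph is unstable. Both $S_e$ and $S_o$ are nonempty. An element of $S_e$ gives a cycle of odd length $p$, and together with an element of $S_o$ it generates $\mathbb Z_{2p}$. So the graph is nonbipartite and connected. The subgroup $\{h:S+h=S\}$ does not contain $p$. It has no element of order $p$ either, because $0<|S_e|<p$. Hence it is trivial, and the graph is twin-free. $\blacksquare$

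**Corollary 3.** *There is no nontrivially unstable circulant of order $n$ if and only if $n$ is odd, or $n<8$, or $n=2p$ for a prime $p\equiv3\pmod4$.*

*Proof.* **Odd $n$.** This case is due to Fernandez and Hujdurović [3], and we give Morris's argument [7]. The involution of Step 3 shows that, in any circulant $\mathrm{Cay}(\mathbb Z_n,T)$, the vertices $x,y$ have an odd number of common neighbours exactly when $y-x\in2T=\{2t:t\in T\}$.

So if $(\alpha,\beta)$ is a two-fold automorphism of $X$, then $\alpha$ is an automorphism of $\mathrm{Cay}(\mathbb Z_n,2S)$. By induction it is an automorphism of $\mathrm{Cay}(\mathbb Z_n,2^jS)$ for every $j\ge1$. Taking $2^j\equiv1\pmod n$ gives $\alpha\in\operatorname{Aut}X$. Thus $\alpha(x)+S=\alpha(x+S)=\beta(x)+S$, and $\alpha=\beta$ if $X$ is twin-free.

**$n=2$ or $4$.** Graphs of order $2$ are bipartite, and order $4$ was excluded in Section 2.

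**$n=2p$ with $p$ an odd prime.** In Corollary 2, the stabiliser of $S_e$ in $\mathbb Z_{2p}^\times$ contains $-1$, and $m$ has order $2$ modulo this stabiliser. So $4\mid p-1$. Conversely, if $4\mid p-1$, apply Corollary 2 with $m^2=-1$ and $S_e=\{\pm2\}$.

**$n=2k$ with $k$ composite.** Choose a nontrivial proper subgroup $L$ of $2\mathbb Z_n$, and put $S=\{\pm1\}\cup(\pm2+L)$. The graph is connected and contains the triangle $0,1,2$. Take a nonzero $\ell\in L$. Let $\alpha$ add $\ell$ to the even vertices only, and let $\beta$ add $\ell$ to the odd vertices only. Odd differences are unchanged and even differences change by $\pm\ell$, so the graph is unstable.

Suppose that $S+h=S$ with $h\neq0$. Since $n>4$, no nonzero translation preserves $S_o=\{\pm1\}$. So $h$ is odd and $2h=0$. Then $k$ is odd, and $2=|S_o|=|S_e|\ge|L|\ge3$, a contradiction. The graph is therefore twin-free. $\blacksquare$

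## 4. The subgroup criterion for instability

The paper [5] also gives three sufficient conditions for instability. Two of them, Propositions 3.7 and 3.12, already have proofs of a few lines. The third generalises criteria of Wilson [10].

**Theorem 4** ([5, Theorem 3.2]). *Let $H,K$ be nontrivial subgroups of $\mathbb Z_n$ with $|K|$ even, and put $K_o=K\setminus2K$. Then $\mathrm{Cay}(\mathbb Z_n,S)$ is unstable if either*

1. *$S+H\subseteq S\cup(K_o+H)$ and $H\cap K_o=\emptyset$; or*
2. *$(S\setminus K_o)+H\subseteq S\cup K_o$, and either $|H|\ne2$ or $4$ divides $|K|$.*

We use the same permutations as [5]. The following lemma replaces the case-by-case check of edges given there.

**Lemma 5.** *Let $H,L\le\mathbb Z_n$ and $k\in\mathbb Z_n$. Suppose that, outside $k+L$, the set $S$ agrees with a union of cosets of $H$. Let $\alpha$ be a permutation that preserves each coset of $H$ and commutes with translation by every element of $L$. Put $\beta(y)=\alpha(y-k)+k$. Then $(\alpha,\beta)$ is a two-fold automorphism of $\mathrm{Cay}(\mathbb Z_n,S)$.*

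*Proof.* Fix $x$. The permutation $t\mapsto\beta(x+t)-\alpha(x)$ preserves each coset of $H$ and fixes $k+L$ pointwise. The set $S$ is the symmetric difference of a union of cosets of $H$ and a subset of $k+L$. So this permutation preserves $S$. $\blacksquare$

*Proof of Theorem 4.* Write $H=\langle h\rangle$ and $K=\langle k\rangle$, so that $K_o=k+2K$. Put $L=2K+H$ in case 1 and $L=2K$ in case 2. In both cases $k\notin L$. Outside $k+L$, the set $S$ agrees with $S+H$ in case 1 and with $(S\setminus K_o)+H$ in case 2.

Let $\alpha$ add $h$ on $L$. If $h\notin L$, let it also subtract $h$ on $L+h$. Let it fix all other points. Lemma 5 applies, so it remains to show that $\alpha\neq\beta$.

We have $\alpha(0)=h$. On the other hand, $\beta(0)=\alpha(-k)+k$ equals $-h$ if $-k\in L+h$, and equals $0$ otherwise. So $\alpha=\beta$ would force $2h=0$ and $h\in-k+L$. This is impossible in case 1, where $h\in L$. In case 2 it says that $|H|=2$ and that the involution of $K$ lies outside $2K$. The latter means that $4$ does not divide $|K|$, contrary to the hypothesis. $\blacksquare$

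## References

1. B. Bychawski, *Classification of unstable circulants of square-free order*, arXiv:2410.00701.
2. B. Elspas and J. Turner, *Graphs with circulant adjacency matrices*, J. Combin. Theory 9 (1970), 297–307.
3. B. Fernandez and A. Hujdurović, *Canonical double covers of circulants*, J. Combin. Theory Ser. B 154 (2022), 49–59; arXiv:2006.12826.
4. A. Hujdurović and I. Kovács, *Stability of Cayley graphs and Schur rings*, Electron. J. Combin.
5. A. Hujdurović, Đ. Mitrović and D. W. Morris, *On automorphisms of the double cover of a circulant graph*, Electron. J. Combin. 28(4) (2021), P4.43; arXiv:2108.05893. Result numbers refer to the arXiv version.
6. J. Lauri, R. Mizzi and R. Scapellato, *Unstable graphs: a fresh outlook via TF-automorphisms*, Ars Math. Contemp. 8 (2015), 115–131; arXiv:1401.6552.
7. D. W. Morris, *On automorphisms of direct products of Cayley graphs on abelian groups*, Electron. J. Combin. 28(3) (2021), P3.5.
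8. M. Muzychuk, *Ádám's conjecture is true in the square-free case*, J. Combin. Theory Ser. A 72 (1995), 118–134.
9. J. Turner, *Point-symmetric graphs with a prime number of points*, J. Combin. Theory 3 (1967), 136–145.
10. S. Wilson, *Unexpected symmetries in unstable graphs*, J. Combin. Theory Ser. B 98 (2008), 359–383.
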